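\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\kl}[2]{\mathsf{D}_{\mathsf{KL}}(#1\|#2)}
\newcommand{\ren}[2]{\mathsf{D}_{\alpha}(#1\|#2)}

\begin{document}

\title[Deviation Inequalities for Smoothed R\'enyi Divergences]{Deviation Inequalities for Smoothed R\'enyi Divergence Estimators via Weighted Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoothing empirical measures with a Gaussian kernel gives natural estimators of Kullback--Leibler and R\'enyi divergences. Sreekumar and Kato obtained exponential deviation inequalities for these estimators from variational formulas, covering entropy bounds and Talagrand's inequality. We give a short, self-contained proof that uses none of these tools. The estimation error is bounded by a weighted norm of the error in the density, and this norm is controlled by a variance computation and an elementary martingale argument. The resulting inequalities imply the original ones, including their explicit dependence on all parameters. They are also stronger: the constants are dimension-free for compactly supported distributions, and the sub-Gaussian bound holds at the parametric rate with no truncation term.
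\end{abstract}

\maketitle

\section{Introduction}

R\'enyi divergences, among them the Kullback--Leibler (KL) divergence, are basic measures of discrepancy in information theory and statistics. When the distributions are known only through samples, a divergence has to be estimated, and a confidence statement requires a tail bound on the estimation error. Sreekumar and Kato \cite{SK} proved such bounds for Gaussian-smoothed plug-in estimators, whose densities have unbounded support and are not bounded below. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem~1]{SK}, and of its counterpart for other orders, \cite[Theorem~3]{SK}.

\subsection{Smoothed plug-in estimation}
For positive probability densities $f,g$ on $\RR^d$ and $\alpha\in(0,1)\cup(1,\infty)$, let
\[
\ren{f}{g}=\frac{1}{\alpha-1}\log\int f^{\alpha}g^{1-\alpha}\,dx,
\qquad
\mathsf{D}_1(f\|g)=\kl{f}{g}=\int f\log\frac fg\,dx .
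\]
We use the same notation for the corresponding measures. With $\gamma_\sigma=N(0,\sigma^2I_d)$, the smoothed plug-in estimator of $\ren{\mu*\gamma_\sigma}{\nu*\gamma_\sigma}$ replaces $\mu$, and possibly $\nu$, by an empirical measure.

The proof in \cite{SK} uses a variational formula to bound the error by suprema of empirical processes over Gaussian-smoothed function classes. It estimates the H\"older norms of these functions through Hermite polynomials, and tracks the constants in the covering entropy of H\"older balls. It then applies an entropy integral bound and Talagrand's inequality. Unbounded samples are handled by truncation.

We work with the densities directly. A smoothed empirical density is an average of independent translates of the Gaussian kernel, so its mean squared error in a weighted $L^2$ norm is an integrated variance. What remains is to show that the divergence is Lipschitz in a suitable norm, and that this norm concentrates.

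\subsection{Contributions}
Our argument has three short steps.
\begin{enumerate}[(i)]
\item For compactly supported distributions, the smoothed divergence of any order $\alpha>0$ is Lipschitz in one fixed weighted $L^2$ norm (Lemma~\ref{lem:compact}).
\item In the one-sample problem, the KL error is at most a weighted $L^1$ distance whose weight \emph{does not depend on the sample} (Lemma~\ref{lem:onesample}). This is why no truncation is needed.
\item A single Bernstein-type bound applies to both norms (Lemma~\ref{lem:conc}).
\end{enumerate}
These give Theorem~\ref{thm:main}. Corollary~\ref{cor:SK} recovers \cite[Theorems~1 and~3]{SK} by comparing constants. The Rademacher and neural estimator bounds of \cite{SK} are separate results, which we do not treat.

\subsection{Related Work}
The closest antecedent of our method is the work of Goldfeld, Greenewald, Niles-Weed and Polyanskiy \cite{GGNP}. They bound the \emph{expected} error of the smoothed plug-in entropy estimator through a $\chi^2$-divergence for bounded support, and through a weighted total variation distance for sub-Gaussian distributions. We take from them the reduction to a weighted distance, and the bound on its mean by Cauchy--Schwarz against a Gaussian density (see the proof of their Proposition~1).

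Singh and P\'oczos \cite{SP} combined a mean value estimate with McDiarmid's inequality for kernel estimators of R\'enyi divergence, assuming densities on a cube that are bounded above and below. Lemma~\ref{lem:compact} replaces those pointwise bounds by moment bounds on likelihood ratios. Jensen's inequality is a standard source of such bounds for Gaussian mixtures; see \cite{GGNP,JPW}, and \cite{LM} for dimension-free comparisons between divergences of mixtures. Hou \cite{Hou} applied McDiarmid's inequality to distances between a smoothed measure and its empirical version. For compact support, Shen, Hsieh and He \cite[Theorem~F.1]{SHH} bounded the KL divergence between these two measures with high probability, by way of a weighted $L^2$ norm.

Lemma~\ref{lem:conc} is known up to constants. Its proof is Yurinskii's martingale argument \cite{Yur}; see also \cite{MP} for sub-exponential differences. We include it for completeness.

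\section{Preliminaries}

\subsection{Notation}
We write $|x|$ for the Euclidean norm, and $\cP_r$ for the set of probability measures supported in $\{x\in\RR^d:|x|\le r\}$. The density of $\gamma_\sigma$ is $\varphi_\sigma$, and $\gamma=\gamma_1$, $\varphi=\varphi_1$. The norm of $L^2(\gamma_s)$ is $\norm{\cdot}_{2,\gamma_s}$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Throughout, $X\sim\mu$ and $Y\sim\nu$.

\subsection{Definitions}
The first definition records the distributional assumptions of \cite{SK}. The second introduces the norms that we use.

\begin{definition}[Tail classes]
We write $\nu\in\mathsf{SG}(L)$ if $|\EE[Y]|\le L$ and $\EE[e^{u\cdot(Y-\EE[Y])}]\le e^{L|u|^2/2}$ for all $u\in\RR^d$. The Orlicz norm bound $\norm{X}_{\psi_p}\le L$ means that $\EE[e^{(|X|/L)^p}]\le2$.
\end{definition}

\begin{definition}[Gaussian-weighted norm]
For $s\ge1$ and measurable $h:\RR^d\to\RR$, set
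\[
\norm{h}_{(s)}^2:=\int \frac{h(x)^2}{\varphi_s(x)}\,dx .
\]
\end{definition}

By the Cauchy--Schwarz inequality, every measurable $w\ge0$ satisfies
\begin{equation}\label{eq:CS}
\int w|h|\,dx\le\norm{w}_{2,\gamma_s}\norm{h}_{(s)} .
\end{equation}

\section{Main Results}

Let $\hat\mu_n$ and $\hat\nu_n$ be the empirical measures of an i.i.d.\ sample $X_1,\dots,X_n$ from $\mu$ and an i.i.d.\ sample $Y_1,\dots,Y_n$ from $\nu$. The two samples may depend on each other. Denote the two-sample and one-sample errors by
\begin{align*}
\Delta_{n,\alpha}&:=\big|\ren{\hat\mu_n*\gamma_\sigma}{\hat\nu_n*\gamma_\sigma}-\ren{\mu*\gamma_\sigma}{\nu*\gamma_\sigma}\big|,\\
\bar\Delta_n&:=\big|\kl{\hat\mu_n*\gamma_\sigma}{\nu*\gamma_\sigma}-\kl{\mu*\gamma_\sigma}{\nu*\gamma_\sigma}\big| .
\end{align*}

\begin{theorem}[Deviation inequalities]\label{thm:main}
Let $\sigma>0$, $n\ge1$ and $z\ge0$.
\begin{enumerate}[(i)]
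\item For all $\alpha\in(0,\infty)$, $r\ge0$ and $\mu,\nu\in\cP_r$,
\[
\PP\Big(\Delta_{n,\alpha}\ge 24\,e^{6(\alpha\vee1)^2r^2/\sigma^2}\big(n^{-1/2}+z\big)\Big)\le 2e^{-n(z^2\wedge z)} .
\]
\item If $K\ge\sigma$, $\EE[e^{|X|^2/K^2}]\le2$ and $\EE[|Y|^2]\le dK^2$, then
\[
\PP\Big(\bar\Delta_n\ge 24\,d\,(K/\sigma)^2\big((K/\sigma)^{d/2}n^{-1/2}+z\big)\Big)\le e^{-n(z^2\wedge z)} .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:main}. Part (i) treats all orders at once, including $\alpha=1$, and does not involve $d$. Part (ii) requires only a second moment of $\nu$.

To state the inequalities of \cite{SK}, we recall their constants. With $b:=(r^2+4r)/\sigma^2$, let
\begin{align*}
\lambda_1&:=\exp\Big(\tfrac b2\big(2dr^2+(8d+1)r+1\big)\Big),\\
\lambda_\alpha&:=\Big(\frac{\alpha}{|\alpha-1|}+1\Big)\exp\Big((\alpha+1)b\big(1+r+\tfrac{\sqrt d\sigma}{2}+d(\alpha+1)b\sigma^2\big)\Big),\quad\alpha\ne1,\\
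\tilde\xi&:=(3ed)^{3(d+2)}(r+1)^{\frac d2+1}\sigma^{-\frac d2},\qquad
\hat\xi:=(3ed)^{3(d+2)}(4L)^{\frac d2+2}\sigma^{-\frac d2},\qquad
\check\xi:=L^4d^3\sigma^{-4},\\
\zeta_n(z)&:=n^{1-\frac{8\tau}{d+12}}z^2\wedge n^{1-\frac{4\tau}{d+12}}z\wedge\frac{n^{\frac{p\tau}{d+12}}}{\log(n+1)} .
\end{align*}
The constant $\lambda_1$ is called $\xi_{r,d,\sigma}$ in \cite{SK}.

\begin{cor}[Theorems 1 and 3 of \cite{SK}]\label{cor:SK}
Let $0<\sigma\le1$, $r\ge0$, $p\ge2$, $L\ge1$, $0\le\tau\le1$ and $z\ge0$.
\begin{enumerate}[(i)]
\item For all $\alpha\in(0,\infty)$ and $\mu,\nu\in\cP_r$,
\[
\PP\Big(\Delta_{n,\alpha}\ge24\,\lambda_\alpha\big(\tilde\xi n^{-1/2}+z\big)\Big)\le2e^{-(nz^2\wedge nz)} .
\]
\item For all $\mu,\nu\in\mathsf{SG}(L)$ with $\norm{X}_{\psi_p}\le L$,
\[
\PP\Big(\bar\Delta_n\ge96\,\check\xi\big(\hat\xi n^{-(1-\tau)/2}+z\big)\Big)\le3e^{-\zeta_n(z)} .
\]
\end{enumerate}
\end{cor}

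The factors $24$ and $96$ stand in for the unspecified universal constants of \cite{SK}. The proof, in Section~\ref{sec:cor}, shows that the loss $n^{\tau/2}$ in the rate and the third term of $\zeta_n(z)$ are both unnecessary.

\begin{remark}[Dependence on $r/\sigma$]
For $\alpha=1$, the prefactor in Theorem~\ref{thm:main}(i) must be exponential in $r^2/\sigma^2$. Suppose that $n:=\lfloor e^{r^2/(4\sigma^2)}\rfloor\ge4$, and take $\mu=\delta_y$ and $\nu=(1-1/n)\delta_0+\delta_y/n$ with $|y|=r$. Since $\mu\le n\nu$, the smoothed divergence is at most $\log n\le r^2/(4\sigma^2)$. With probability at least $1/4$ we have $\hat\nu_n=\delta_0$, in which case the estimate is $r^2/(2\sigma^2)$ and $\Delta_{n,1}\ge1$. Taking $z=2n^{-1/2}$ shows that any valid prefactor is at least $\sqrt n/3$, which is of order $e^{r^2/(8\sigma^2)}$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
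The dilation $x\mapsto x/\sigma$ preserves divergences and replaces $(\sigma,r,K)$ by $(1,r/\sigma,K/\sigma)$. We may therefore assume that $\sigma=1$. Write
\[
f=\mu*\varphi,\qquad \hat f=\hat\mu_n*\varphi=\frac1n\sum_{i=1}^n\varphi(\cdot-X_i),\qquad g=\nu*\varphi,\qquad\hat g=\hat\nu_n*\varphi .
\]
For $s\ge1$, completing the square gives
\begin{equation}\label{eq:kernel}
\norm{\varphi(\cdot-y)}_{(s)}^2=\Big(\frac{s^2}{\sqrt{2s^2-1}}\Big)^{d}e^{|y|^2/(2s^2-1)}\le s^de^{|y|^2/s^2}.
\end{equation}
At each $x$, the average $\hat f(x)$ has mean $f(x)$ and variance at most $n^{-1}\EE[\varphi(x-X)^2]$. Dividing by $\varphi_s(x)$ and integrating, we get
\begin{equation}\label{eq:variance}
\EE\big[\norm{\hat f-f}_{(s)}^2\big]\le\frac{s^d}{n}\,\EE\big[e^{|X|^2/s^2}\big].
\end{equation}
We also use the following three lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Compactly supported distributions]\label{lem:compact}
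Let $\cM_r:=\{\mu*\varphi:\mu\in\cP_r\}$, $\alpha>0$ and $c:=\alpha\vee1$. For all $f_0,f_1,g_0,g_1\in\cM_r$,
\[
\big|\ren{f_1}{g_1}-\ren{f_0}{g_0}\big|\le2e^{5c^2r^2}\big(\norm{f_1-f_0}_{(1)}+\norm{g_1-g_0}_{(1)}\big).
\]
\end{lemma}

\begin{lemma}[One-sample KL divergence]\label{lem:onesample}
Suppose that $K\ge1$ and $\EE[|X|^2]\vee\EE[|Y|^2]\le dK^2$. Set $w(x):=|x|^2+2dK^2$. Then, for every realization of the sample,
\[
\big|\kl{\hat f}{g}-\kl{f}{g}\big|\le\int w\,|\hat f-f|\,dx .
\]
\end{lemma}

\begin{lemma}[Concentration of a norm]\label{lem:conc}
Let $N$ be a weighted $L^1$ or $L^2$ norm, and let $B>0$ satisfy $\EE[e^{N(\varphi(\cdot-X))/B}]\le2$. Then $S:=N(\hat f-f)$ satisfies
\[
\PP\big(S\ge\EE[S]+4Bz\big)\le e^{-n(z^2\wedge z)},\qquad z\ge0 .
\]
\end{lemma}

\noindent\textbf{Part (i):}
Take $N=\norm{\cdot}_{(1)}$. By \eqref{eq:kernel}, $N(\varphi(\cdot-X))\le e^{r^2/2}$, so Lemma~\ref{lem:conc} applies with $B=\frac32e^{r^2/2}$. By \eqref{eq:variance}, $\EE[S]\le e^{r^2/2}n^{-1/2}$. Hence, with probability at least $1-e^{-n(z^2\wedge z)}$,
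\[
\norm{\hat f-f}_{(1)}<6e^{r^2/2}\big(n^{-1/2}+z\big).
\]
The same holds for $\hat g-g$. Since $f,\hat f,g,\hat g\in\cM_r$, a union bound and Lemma~\ref{lem:compact} prove the claim.

\medskip
\noindent\textbf{Part (ii):}
Jensen's inequality gives $\EE[|X|^2]\le K^2$, so Lemma~\ref{lem:onesample} applies. Thus $\bar\Delta_n\le S$ for the norm $N(h)=\int w|h|\,dx$. We have
\[
N(\varphi(\cdot-X))=|X|^2+d+2dK^2\le dK^2\big(|X|^2/K^2+3\big).
\]
With $B=6dK^2$, Jensen's inequality therefore gives $\EE[e^{N(\varphi(\cdot-X))/B}]\le(2e^3)^{1/6}\le2$. Next,
\[
\norm{w}_{2,\gamma_K}\le K^2\sqrt{d(d+2)}+2dK^2\le4dK^2 .
\]
By \eqref{eq:CS} and \eqref{eq:variance} with $s=K$, it follows that $\EE[S]\le4dK^2(2K^d/n)^{1/2}$. So $\EE[S]+4Bz\le24dK^2(K^{d/2}n^{-1/2}+z)$, and Lemma~\ref{lem:conc} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:SK}}\label{sec:cor}
Since $b\ge4r/\sigma^2$, we have $\log\lambda_1\ge18r^2/\sigma^2$, and $\log\lambda_\alpha\ge16(\alpha+1)^2r^2/\sigma^2$ for $\alpha\ne1$. Also $\tilde\xi\ge1$. Part (i) thus follows from Theorem~\ref{thm:main}(i).

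For part (ii), take $K=2L\ge\sigma$. As $u^2\le1+u^p$ for $u\ge0$, we have $\EE[e^{|X|^2/L^2}]\le2e$. Hence $\EE[e^{|X|^2/K^2}]\le(2e)^{1/4}\le2$. Each coordinate of $Y$ has variance at most $L$, so $\EE[|Y|^2]\le L^2+dL\le dK^2$. Theorem~\ref{thm:main}(ii) applies, and it implies the claim because
\[
d(K/\sigma)^2\le4\check\xi,\qquad (K/\sigma)^{d/2}\le\hat\xi n^{\tau/2},\qquad \zeta_n(z)\le n(z^2\wedge z).\tag*{\qed}
\]

\section{Proofs of Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:compact}}
We first bound moments of likelihood ratios. The $a$-th power of $\varphi(x-y)/\varphi(x)=e^{x\cdot y-|y|^2/2}$ has $\gamma$-integral $e^{a(a-1)|y|^2/2}$. For $|a|\ge1$, the map $t\mapsto t^a$ is convex on $(0,\infty)$, so Jensen's inequality gives
\begin{equation}\label{eq:moments}
\int(f/\varphi)^a\,d\gamma\le e^{a(a-1)r^2/2},\qquad f\in\cM_r .
\end{equation}
For $f,g\in\cM_r$, Cauchy--Schwarz and \eqref{eq:moments} with $a=\pm4c$ yield $\int(f/g)^{2c}\,d\gamma\le e^{8c^2r^2}$. Consequently,
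\begin{equation}\label{eq:W}
W_{f,g}:=(f/g)^c+(g/f)^c\quad\text{satisfies}\quad\norm{W_{f,g}}_{2,\gamma}\le2e^{4c^2r^2}.
\end{equation}

For $u,v>0$, define
\[
\Psi(u,v):=\frac{u^\alpha v^{1-\alpha}-\alpha u}{\alpha-1}\quad(\alpha\neq1),\qquad\quad \Psi(u,v):=u\log\frac uv-u\quad(\alpha=1).
\]
In both cases, with $\theta=u/v$,
\[
\partial_u\Psi=\alpha\int_1^\theta t^{\alpha-2}\,dt,\qquad\partial_v\Psi=-\theta^\alpha .
\]
Between $1$ and $\theta$ we have $t^{-1}\le1\vee\theta^{-1}$, so $|\partial_u\Psi|\le(1\vee\theta^{-1})|\theta^\alpha-1|\le\theta^\alpha\vee\theta^{-1}$. Both partial derivatives are therefore bounded in absolute value by $\theta^c+\theta^{-c}$. Since $\Psi=u\,\partial_u\Psi+v\,\partial_v\Psi$, we also get $|\Psi(f,g)|\le W_{f,g}(f+g)$, which is integrable by \eqref{eq:CS}, \eqref{eq:moments} and \eqref{eq:W}.

The densities $f_t=(1-t)f_0+tf_1$ and $g_t=(1-t)g_0+tg_1$ lie in $\cM_r$ for $t\in[0,1]$. Apply the fundamental theorem of calculus in $t$ at each $x$, and then use \eqref{eq:CS} and \eqref{eq:W}:
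\begin{align}
\Big|\int\big(\Psi(f_1,g_1)-\Psi(f_0,g_0)\big)\,dx\Big|
&\le\int_0^1\!\!\int W_{f_t,g_t}\big(|f_1-f_0|+|g_1-g_0|\big)\,dx\,dt\notag\\
&\le2e^{4c^2r^2}\big(\norm{f_1-f_0}_{(1)}+\norm{g_1-g_0}_{(1)}\big).\label{eq:path}
\end{align}
For $\alpha=1$, the left side is $|\kl{f_1}{g_1}-\kl{f_0}{g_0}|$, and the lemma follows.

For $\alpha\ne1$, the left side is $|Q_1-Q_0|/|\alpha-1|$, where $Q_j:=\int f_j^\alpha g_j^{1-\alpha}\,dx$. If $\alpha>1$, then $Q_j\ge1$ by Jensen's inequality. If $\alpha<1$, then Jensen's and H\"older's inequalities and \eqref{eq:moments} with $a=-1$ give
\[
Q_j^{-1}\le\int(\varphi/f_j)^\alpha(\varphi/g_j)^{1-\alpha}\,d\gamma\le e^{r^2}.
\]
In either case $|\log Q_1-\log Q_0|\le e^{r^2}|Q_1-Q_0|$, and the lemma follows from \eqref{eq:path}. \qed

\subsection{Proof of Lemma \ref{lem:onesample}}
The functions $f,\hat f,g$ take values in $(0,m]$, where $m:=\varphi(0)$. By Jensen's inequality,
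\[
0\le\log\frac{m}{f(x)}\le\tfrac12\EE\big[|x-X|^2\big]\le|x|^2+dK^2\le w(x)-1,
\]
and the same holds for $g$. In particular $|\log(f/g)|\le w$, so $f\log(f/g)$ is integrable.

Fix $x$, and consider the convex function $G(t):=t\log(t/g(x))$ on $[0,m]$, with $G(0)=0$. A chord of $G$ with one endpoint at $t=f(x)$ has slope at least that of the chord from $0$ to $f(x)$, which is $\log(f(x)/g(x))\ge-w(x)$. Its slope is at most $G'(m)=1+\log(m/g(x))\le w(x)$. Hence
\[
\big|G(\hat f(x))-G(f(x))\big|\le w(x)\,\big|\hat f(x)-f(x)\big| .
\]
Integrating over $x$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:conc}}
Put $U_i:=N(\varphi(\cdot-X_i))/B$. Then $\EE[e^{U_i}]\le2$, and hence $e^{\EE[U_i]}\le2$. Minkowski's inequality shows that $S$ is integrable. Let $\cF_i$ be the sigma-algebra generated by $X_1,\dots,X_i$, and consider the martingale differences
\[
V_i:=\frac nB\big(\EE[S\,|\,\cF_i]-\EE[S\,|\,\cF_{i-1}]\big),\qquad\sum_{i=1}^nV_i=\frac nB\big(S-\EE[S]\big).
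\]
Let $S'$ and $U_i'$ be obtained from $S$ and $U_i$ by replacing $X_i$ with an independent copy. Then $V_i=(n/B)\,\EE[S-S'\,|\,\cF_i]$, and $(n/B)|S-S'|\le U_i+U_i'$ by the triangle inequality. So $|V_i|\le U_i+\EE[U_i]$, and $\EE[e^{|V_i|}\,|\,\cF_{i-1}]\le4$.

For $t\in[0,1]$ and $v\in\RR$, comparing power series gives $e^{tv}\le1+tv+t^2(e^{|v|}-1)$. Therefore $\EE[e^{tV_i}\,|\,\cF_{i-1}]\le1+3t^2\le e^{3t^2}$. Iterating this bound and applying Markov's inequality with $t=z\wedge1$, we conclude that
\[
\PP\Big(\sum_{i=1}^nV_i\ge4nz\Big)\le e^{n(3t^2-4tz)}\le e^{-ntz}=e^{-n(z^2\wedge z)}.\tag*{\qed}
\]

\section{Concluding Remarks}
The deviation inequalities for smoothed plug-in estimators follow from two deterministic continuity bounds and the concentration of a norm. For compactly supported distributions, the error depends on $r$, $\sigma$ and $d$ only through $r/\sigma$. This removes the explicit dependence on dimension that \cite{SK} identifies as a limitation for coding applications. However, under a power constraint the radius $r$ itself grows like $\sqrt d$, so the constant in the exponent still matters there. We have not tried to optimize it. Determining its best value, and the best dependence on $d$ in Theorem~\ref{thm:main}(ii), are natural next questions.

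\begin{thebibliography}{9}

\bibitem{GGNP}
Z.~Goldfeld, K.~Greenewald, J.~Niles-Weed, and Y.~Polyanskiy.
Convergence of smoothed empirical measures with applications to entropy estimation.
\emph{IEEE Transactions on Information Theory}, 66(7):4368--4391, 2020.

\bibitem{Hou}
S.~Hou.
Convergence of the adapted smoothed empirical measures.
arXiv:2401.14883, 2024.

\bibitem{JPW}
Z.~Jia, Y.~Polyanskiy, and Y.~Wu.
Entropic characterization of optimal rates for learning Gaussian mixtures.
arXiv:2306.12308, 2023.

\bibitem{LM}
J.~Lee and C.~Ma.
Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures.
arXiv:2610.25070, 2026.

\bibitem{MP}
A.~Maurer and M.~Pontil.
Some Hoeffding- and Bernstein-type concentration inequalities.
arXiv:2102.06304, 2021.

\bibitem{SHH}
Z.~Shen, Y.-P.~Hsieh, and N.~He.
Manifold generalization provably proceeds memorization in diffusion models.
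arXiv:2603.23792, 2026.

\bibitem{SP}
S.~Singh and B.~P\'oczos.
Generalized exponential concentration inequality for R\'enyi divergence estimation.
In \emph{Proceedings of the 31st International Conference on Machine Learning}, PMLR 32(1):333--341, 2014.

\bibitem{SK}
S.~Sreekumar and K.~Kato.
Deviation inequalities for R\'enyi divergence estimators via variational expression.
arXiv:2508.09382, 2025.

\bibitem{Yur}
V.~V.~Yurinskii.
Exponential bounds for large deviations.
\emph{Theory of Probability and its Applications}, 19(1):154--155, 1974.

\end{thebibliography}

\end{document}
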